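# Symmetric mixture of penetrable spheres: ground state, lifetime of the fluid, and the error of the random phase approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work concerns a two-component fluid of penetrable spheres in which an overlap costs $\varepsilon k_BT$ for like particles and $-\varepsilon k_BT$ for unlike ones. The random phase approximation (RPA) describes simulations of this fluid well, a success that has been attributed to a lucky cancellation of errors. The fluid, however, is only metastable. We determine the collapsed ground state exactly: in three dimensions it is a pentagonal bipyramid of seven stacks. We prove that in the metastable fluid the cancellation is systematic. The RPA gives the density profile and $h_{11}-h_{12}$ up to errors of order $\varepsilon^3$, in any volume and external potential, at all densities below its own singularity. We also obtain the lifetime of the fluid to leading exponential order, with the exact constant.

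## I. Introduction

Xiang and Frydel [1] tested the RPA for inhomogeneous fluids [2] on penetrable spheres. Their most favorable case was a symmetric mixture, in which like particles repel and unlike particles attract with the same strength $\varepsilon$. For $\varepsilon<1$ the RPA reproduced the simulated energy, pressure and wall profile. The pair correlations $h_{11}$ and $h_{12}$ were individually inaccurate, but the errors dropped out of their difference, and this was put down to luck. Near $\varepsilon=1$ the simulations formed structured clusters, of which the RPA gave no warning.

Later work made this success harder to understand. Frydel and Levin [3] concluded from a one-dimensional lattice model that the mixture is unstable in the sense of Fisher and Ruelle [4], so that it has no thermodynamic limit. They also computed the energies of small trial clusters. On a square lattice they found a metastable region, using simulations and a variational approximation, and described collapse by a cluster free energy of the form $n\log n-{\rm const}\cdot n^2$ [5]. Formal expansions about the RPA are classical [6,7], but they provide no error bounds, and here there is no equilibrium fluid for them to describe. To our knowledge, the ground state of the continuum mixture, the lifetime of its fluid, and the size of the RPA error have all remained undetermined.

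The present work determines all three. The ground state follows from a two-species version of the Motzkin–Straus theorem [8]. The fluid is defined as a restricted ensemble, in the manner of Penrose and Lebowitz [9], and the error bound for the RPA holds in it up to the singularity at $\alpha\approx34.81$ noted in Ref. [1]. Finally, we show that Monte Carlo dynamics started in this ensemble remains in it for a time set by the ground-state energy.

In Sec. II we define the model and its RPA. In Sec. III we find the collapsed state. In Sec. IV we bound the error of the RPA in the inhomogeneous metastable fluid. In Sec. V we obtain the lifetime, and Sec. VI concludes.

## II. The model and its random phase approximation

Lengths are measured in units of the sphere diameter. Particle $i$ has a position $\mathbf r_i\in\mathbb R^d$ and a species label $s_i=\pm1$, and

$$\beta H=\varepsilon\sum_{i<j}s_is_j\theta_{ij},\qquad \theta_{ij}=\theta(\mathbf r_i-\mathbf r_j). \tag{1}$$

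Here $\theta(\mathbf r)=1$ for $|\mathbf r|<1$, and $\theta=0$ otherwise. Adding a particle $(\mathbf r,s)$ raises $\beta H$ by $s\phi(\mathbf r)$, where

$$\phi(\mathbf r)=\varepsilon\sum_js_j\,\theta(\mathbf r-\mathbf r_j). \tag{2}$$

Walls and other external potentials act equally on both species. We absorb them into an activity $z(\mathbf r)/2$ per species, which vanishes outside a bounded region, and we put $a=\varepsilon\sup z$.

The RPA takes the pair correlations to be $h_{ss'}=ss'h$. It determines $h$ and the total density $\rho$ from [1,2]

$$h(\mathbf r,\mathbf r')=-\varepsilon\theta(\mathbf r-\mathbf r')-\varepsilon\int d\mathbf r''\,\theta(\mathbf r-\mathbf r'')\rho(\mathbf r'')h(\mathbf r'',\mathbf r'), \tag{3}$$

$$\rho(\mathbf r)=z(\mathbf r)\,e^{[h(\mathbf r,\mathbf r)+\varepsilon]/2}. \tag{4}$$

In the bulk, the Fourier transform of $h$ has the denominator $1+\varepsilon\rho\tilde\theta(k)$. This first vanishes when $\varepsilon\rho$ reaches $a_c=1/|\min_k\tilde\theta(k)|$. In three dimensions $4\pi a_c\approx34.81$ is the singular value of the parameter $\alpha=4\pi\varepsilon\rho$ of Ref. [1].

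## III. The collapsed state

In this section we minimize the energy.

**Result 1.** *For $d=1,2,3$, every configuration of $N$ particles satisfies*

$$\beta H\ge-\frac\varepsilon2\left(\kappa_dN^2+N\right),\qquad \kappa_1=\frac16,\quad\kappa_2=\frac14,\quad\kappa_3=\frac13. \tag{5}$$

*Equality is attained when $N$ is a multiple of $6$, $4$ and $9$, respectively. For $d=3$ it is attained only by seven stacks: two of one species, with $2N/9$ particles each, and five of the other, with $N/9$ each. Unlike stacks overlap and distinct like stacks do not.*

*For an equimolar mixture the best constant is unchanged for $d=1,2$ and equals $13/40$ for $d=3$.*

The value $1/6$ appears in Ref. [3] as the energy of a four-site trial cluster on a lattice.

To prove Result 1, fix the positions and labels. Give particle $i$ a mass $m_i\ge0$, with $\sum m_i=1$, and put

$$\Phi(m)=\sum_{i,j}M_{ij}m_im_j,\qquad M_{ij}=s_is_j\theta_{ij}, \tag{6}$$

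with the diagonal included. For $m_i=1/N$ we have $\beta H=\varepsilon(N^2\Phi-N)/2$, so it suffices to minimize $\Phi$ over $m$. In the equimolar case each species is constrained to have mass $1/2$. We may assume that the minimum is negative.

### A. Reduction to two families of clusters

Write $K_{p,q}$ for $p$ particles of one species and $q$ of the other such that all unlike pairs overlap and no like pairs do. We claim that, without the equimolar constraint, the minimum is attained either on some $K_{p,q}$ or on $K_{p+1,p+1}$ with one overlap removed. The respective values are

$$-\Phi=\frac{pq-1}{2pq+p+q},\qquad -\Phi=\frac{2p-1}{4p+2}. \tag{7}$$

This step uses no geometry and holds for any graph of overlaps.

As in Ref. [8], choose a minimizer with the smallest support and discard the other particles. Then $\Phi(v)>0$ for every nonzero variation $v$ that preserves the constraints. Otherwise we could move along $v$, without raising $\Phi$, until a mass vanished. Two consequences follow, with $e_i$ denoting unit vectors.

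- Like particles do not overlap, since an overlap would give $\Phi(e_i-e_{i'})=0$.
- There are no positive $i,i'$ and negative $j,j'$ whose only mutual overlaps are $ij$ and $i'j'$, since then $\Phi(e_i-e_{i'}+e_j-e_{j'})=0$. The neighbor sets within each species are therefore nested.

Denote the masses of positive and negative particles by $x_i$ and $y_j$, and overlap by $\sim$. Stationarity gives

$$x_i=\sum_{j\sim i}y_j-k_+,\qquad y_j=\sum_{i\sim j}x_i-k_-. \tag{8}$$

Without the equimolar constraint $k_+=k_-=-\Phi>0$, so every particle has a neighbor. The same holds with the constraint, where $k_++k_-=-2\Phi>0$. Indeed, an isolated positive particle would force $k_+<0<k_-$. Every negative particle would then have a neighbor, and by nesting some positive particle would overlap them all. Its mass would be $1/2-k_+>1/2$, which is impossible.

Call a particle *full* if it overlaps all unlike particles. By nesting there are $p\ge1$ full positive particles, of mass $x$, and $q\ge1$ full negative ones, of mass $y$. If there are no others, we have $K_{p,q}$.

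Otherwise let $p',q'\ge1$ count the remaining particles. A positive particle with the smallest neighbor set overlaps only full particles and has mass $x'=qy-k_+>0$. Likewise $y'=px-k_->0$. If two non-full particles overlapped, Eq. (8) would give both $x_i\ge x'+y_j$ and $y_j\ge y'+x_i$, a contradiction. So all non-full particles have mass $x'$ or $y'$, and

$$x=x'+q'y',\qquad y=y'+p'x'. \tag{9}$$

Without the equimolar constraint, $k_+=k_-$ becomes

$$(p'q-1-p)\,x'=(pq'-1-q)\,y'.$$

Restrict $\Phi$ to vectors that are constant on the four classes of particles. It is positive definite on a hyperplane and negative at $m$, so its determinant is negative. In an orthonormal basis that determinant is $(pq'-1)(p'q-1)-pq$. The two brackets in the last display have the same sign, and the determinant shows that they cannot both be nonnegative. Thus $pq'\le q$ and $p'q\le p$, which forces $p=q$ and $p'=q'=1$. Solving Eq. (8) for the two families gives Eq. (7).

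With the equimolar constraint, equality of the two total masses becomes

$$(p+p'-p'q)\,x'=(q+q'-pq')\,y'.$$

Consider the two variations that move mass between the full and non-full particles of one species. Positivity on their span gives $(1/p+1/p')(1/q+1/q')>1$. Hence both brackets are positive, that is, $(q-1)p'<p$ and $(p-1)q'<q$. It follows that $p=q$, and that either $p'=q'=1$ or $p=1$. The first alternative has the second value in Eq. (7). The alternative $p=1$ has

$$-\Phi\le(x+y)-(x+y)^2\le1/4.$$

For $K_{p,q}$ the equimolar value is $-\Phi=(2-1/p-1/q)/4$.

### B. Clusters that fit in space

We next show that $K_{2,6}$ and $K_{3,3}$ cannot be realized in $\mathbb R^3$, and that $K_{2,3}$ cannot be realized in $\mathbb R^2$. These cases lie in the range treated by Maehara [10]. We include a short proof.

Let $|A_1-A_2|=1$. The *lens* is the intersection of the open unit balls about $A_1$ and $A_2$. The *rim* is the set of points at distance one from both, and it has radius $\sqrt3/2$. For a point $P$, let $P^*$ be the rim point in the half-plane that is bounded by the axis $A_1A_2$ and contains $P$. If $P$ is on the axis, take any rim point.

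A unit ball that contains two points less than $2$ apart contains every minor arc of unit radius joining them. This gives two facts.

(i) *If $P$ is in the lens and the closed unit ball about $O$ contains $A_1,A_2,P^*$, then $|P-O|<1$.* The ball contains the Reuleaux triangle on these three vertices, and $P$ is an interior point of that triangle.

(ii) *If $O$ is in the lens, $P$ is outside both open balls, and $|P-O|<1$, then $|P^*-O|<1$.* The segment from the midpoint of $A_1A_2$ to $P$ leaves the union of the two balls at a point $P'$, say on the sphere about $A_1$. The open unit ball about $O$ contains $A_2$ and $P'$. It therefore contains the arc between them centered at $A_1$, and this arc passes through $P^*$.

Given $K_{2,q}$, move the two like particles toward their midpoint until they are at distance one. The other $q$ particles lie in the resulting lens. Suppose two of them satisfy $|P_1^*-P_2^*|\le1$. Then (i) gives first $|P_1-P_2^*|<1$ and next $|P_1-P_2|<1$, which is forbidden. The starred points are thus more than one apart. Hence $q\le5$ for $d=3$ and $q\le2$ for $d=2$.

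Given $K_{3,3}$ in $\mathbb R^3$, shrink it until the shortest like distance, say $|A_1-A_2|$, equals one. Let $A_3$ be the third particle of that species and $P_1,P_2,P_3$ the others. By (ii), $|P_i-A_3^*|<1$. Two of the $P_i^*$ lie on the same semicircle of the rim starting at $A_3^*$, say with $P_2^*$ between $A_3^*$ and $P_1^*$. Then $|P_1-P_2^*|\le|P_1-A_3^*|<1$, and (i) gives the contradiction $|P_1-P_2|<1$.

We can now maximize Eq. (7).

- For $d=1$, the only candidates are $K_{1,2}$ and the second family with $p=1$. The maximum is $1/6$. It is realized by four alternating stacks at spacing $3/4$, with masses $(1,2,2,1)/6$.
- For $d=2$, a star $K_{1,q}$ has $q\le5$, because its leaves subtend angles above $60^\circ$. The maximum is $1/4$. It is realized by four equal, alternating stacks on a square of side $0.9$.
- For $d=3$, stars give less than $1/3$, and the second family has $p\le2$ and gives at most $3/10$. The maximum is $1/3$, reached only by $K_{2,5}$, with masses $2/9$ and $1/9$. The equimolar maximum is $13/40$, also reached by $K_{2,5}$.

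To realize $K_{2,5}$, take a pentagonal bipyramid whose axis and equatorial sides have length $1.006$. Its slant edges are shorter than $0.993$. The overlaps are therefore unchanged if each stack is spread over an open ball of radius $0.003$.

### C. Uniqueness in three dimensions

Suppose that the uniform vector $u_i=1/N$ has $\Phi(u)=-1/3$. Then $Mu$ has all entries $-1/3$, and $\Phi\ge0$ on the hyperplane $\sum v_i=0$. If $\Phi(v)=0$ on this hyperplane, then $Mv$ is a constant vector. Since $u\cdot Mv=0$, in fact $Mv=0$.

Apply this to $v=m-u$, where $m$ is a minimizer supported on a $K_{2,5}$ whose two apices are, say, positive. Then every entry of $Mm$ equals $-1/3$.

Let a particle overlap $i$ apices and $j$ equatorial sites. If it is negative, then $2i-j=3$, so $(i,j)=(2,1)$. If it is positive, then $j-2i=3$, so $(i,j)$ is $(1,5)$ or $(0,3)$. The last case would produce $K_{3,3}$ and is excluded.

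Each particle thus overlaps exactly one site of its own species. The difference of their unit vectors has $\Phi=0$, so the two have identical overlaps with all particles. The particles form seven stacks, and Eq. (8) fixes their sizes. This proves Result 1.

The result matters at the system sizes used in practice. Take an equimolar mixture with $N=1000$ and $\rho=0.5$, so that $V=2000$. Placing each particle in its ball, of volume $v_0=1.13\times10^{-7}$, gives $\beta H=-163\,\varepsilon N$. The canonical partition function $Z$ then obeys

$$\langle\beta H\rangle\le-\log(Z/Z_{\rm id})\le N\log(V/v_0)-163\,\varepsilon N<(24-163\,\varepsilon)N.$$

At $\varepsilon=0.5$ the equilibrium energy is below $-57\,k_BT$ per particle. A simulation that agrees with the RPA at this point is sampling a metastable state.

## IV. The metastable fluid: an inhomogeneous case

In this section $d$ is arbitrary. Fix any numbers $0<a_1<b<a_c$. Divide space into cubic cells of a small side $\delta$, with $1/\delta$ an integer chosen below. A configuration is *allowed* if no cell holds more than $n_0=\lfloor b\delta^d/\varepsilon\rfloor$ particles.

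The metastable fluid $\mu$ is the grand-canonical ensemble restricted to allowed configurations. We denote its partition function, density and pair correlations by $\Xi$, $\rho$ and $h_{ss'}$. From here on, the positive constants $c$, $C$, $\varepsilon_0$, and those implied by $O(\cdot)$, depend only on $d,a_1,b$.

**Result 2.** *Let $\varepsilon\le\varepsilon_0$, and let $z(\mathbf r)$ be any activity with $a\le a_1$. Equations (3) and (4) have a unique solution with $|\log(\rho^{\rm rpa}/z)|\le\log(b/a_1)$, and uniformly in the positions*

$$\rho=\rho^{\rm rpa}\left[1+O(a\varepsilon^3)\right], \tag{10}$$

$$1+h_{ss'}=\exp\left(ss'h^{\rm rpa}\right)+O(a\varepsilon^3), \tag{11}$$

$$\log\Xi=\log\Xi^{\rm rpa}+O(a\varepsilon^3)\int d\mathbf r\,z(\mathbf r). \tag{12}$$

The exponential in Eq. (11) has the form proposed by Andersen and Chandler [7]. Since $h^{\rm rpa}=O(\varepsilon)$, it gives

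$$h_{11}=h^{\rm rpa}+\tfrac12(h^{\rm rpa})^2+O(\varepsilon^3),\qquad h_{12}=-h^{\rm rpa}+\tfrac12(h^{\rm rpa})^2+O(\varepsilon^3).$$

The leading errors are equal, and so they cancel in $h_{11}-h_{12}$. This accounts for the cancellation seen in Ref. [1].

The order $a\varepsilon^3$ in Eq. (10) cannot be improved. The term of $\rho/z$ linear in $z$ contains $\cosh\varepsilon-1$, which the RPA replaces by $\varepsilon^2/2$.

### A. Positivity below the singularity

Let $\omega(\mathbf r)=e^{-\gamma|\mathbf r-\mathbf r_0|}$ and $\omega_i=\omega(\mathbf r_i)$, with $\mathbf r_0$ arbitrary. We first show that, for small $\delta$, $\gamma$ and $\varepsilon$,

$$\varepsilon\iint(\omega\rho f)(\mathbf r)\,\theta(\mathbf r-\mathbf r')\,(\rho f)(\mathbf r')\ge-(1-c)\int\omega\rho f^2, \tag{13}$$

$$\varepsilon\sum_{i\ne j}\omega_it_i\theta_{ij}t_j\ge-(1-c)\sum_i\omega_it_i^2. \tag{14}$$

In Eq. (13), $f$ is bounded and $\rho$ is any function with $0\le\varepsilon\rho\le b$. In Eq. (14), the positions are allowed and the $t_i$ are any real numbers.

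Consider first $\gamma=0$. Fourier transformation gives $\iint g\,\theta\,g\ge-a_c^{-1}\int g^2$ for square-integrable $g$. Taking $g=\rho f$ gives Eq. (13) with $b/a_c$ in place of $1-c$.

Next take $g=\varepsilon\delta^{-d}\sum_{i\in{\rm cell}}t_i$ on each cell, so that $\int g^2\le\varepsilon b\sum t_i^2$. The cell average of $\theta$ differs from $\theta_{ij}$ only if $|\mathbf r_i-\mathbf r_j|$ is within $2\sqrt d\,\delta$ of one. For each $i$ there are at most $C'\delta/\varepsilon$ such $j$, with $C'$ independent of $\delta$. This gives Eq. (14) with $b/a_c+C'\delta+\varepsilon$ in place of $1-c$. We fix $\delta$ so that $b/a_c+C'\delta<1$.

For $\gamma>0$, apply these bounds to $\sqrt\omega f$ and $\sqrt{\omega_i}\,t_i$. For overlapping points $\omega_i=[1+O(\gamma)]\sqrt{\omega_i\omega_j}$, and the row sums $\varepsilon\sum_j\theta_{ij}$ and $\varepsilon\int\theta\rho$ are bounded. The constants therefore change by $O(\gamma)$, and we fix $\gamma$ small.

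Equation (13) implies that, for bounded $f$,

$$f+\varepsilon\,\theta*(\rho f)=g\quad\Longrightarrow\quad\sup|f|\le C\sup|g|. \tag{15}$$

To see this, multiply by $\varepsilon\omega\rho f$ and integrate, which gives $\varepsilon\int\omega\rho f^2\le C\sup g^2$. The equation at $\mathbf r_0$ and the Cauchy–Schwarz inequality then bound $|f(\mathbf r_0)|$. The bound is uniform along $\lambda\rho$ for $0\le\lambda\le1$. By continuity in $\lambda$, the equation is solvable for every bounded $g$.

### B. The potential is small

In allowed configurations $|\phi|\le C$. Fix allowed positions, and let $\langle\cdot\rangle_s$ be the Gibbs average over the labels. We claim that

$$\langle\phi(\mathbf r_0)^{2k}\rangle_s\le C_k\varepsilon^k. \tag{16}$$

The argument is of the type used in Ref. [11] for mean-field spins. The weight $\omega$ makes it independent of the volume.

Put $\phi_i=\varepsilon\sum_{j\ne i}\theta_{ij}s_j$ and $t_i=\tanh\phi_i$. Given the other labels, $s_j$ has mean $-t_j$. Hence, if $\Delta_jF$ denotes the change of a function $F$ when $s_j$ is flipped,

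$$|\langle(s_j+t_j)F\rangle_s|\le\langle|\Delta_jF|\rangle_s. \tag{17}$$

Define

$$W=\varepsilon\sum_i\omega_it_i\phi_i\ \ge\ \varepsilon\sum_i\omega_it_i^2,\qquad G_j=\varepsilon\sum_{i\ne j}\theta_{ij}\omega_it_i.$$

Writing $s_j=(s_j+t_j)-t_j$ inside the factor $\phi_i$ and using Eq. (14), we find

$$cW\le\varepsilon\sum_j(s_j+t_j)G_j.$$

A flip changes $O(1/\varepsilon)$ of the $\phi_i$, each by $2\varepsilon$. The derivative of $\phi\tanh\phi$ is at most $2|\tanh\phi|$ in magnitude. The Cauchy–Schwarz inequality therefore gives

$$|G_j|\le C\sqrt{\omega_jW},\qquad|\Delta_jG_j|\le C\varepsilon\omega_j,\qquad|\Delta_jW|\le C\varepsilon\sqrt{\omega_j(W+\varepsilon^2)}.$$

Together these yield $|\Delta_j(G_jW^{k-1})|\le C_k\varepsilon\omega_j(W+\varepsilon^2)^{k-1}$. Now multiply the inequality for $cW$ by $W^{k-1}$, and use Eq. (17) and $\varepsilon\sum\omega_j\le C$. We obtain

$$\langle W^k\rangle_s\le C_k\varepsilon\langle(W+\varepsilon^2)^{k-1}\rangle_s,$$

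and by induction $\langle W^k\rangle_s\le C_k\varepsilon^k$.

Finally, $\phi(\mathbf r_0)=\varepsilon\sum_j\theta(\mathbf r_0-\mathbf r_j)(s_j+t_j)+O(\sqrt W)$. Equation (17) gives, at $\mathbf r_0$,

$$\langle\phi^{2k}\rangle_s\le C_k\varepsilon\langle(|\phi|+\varepsilon)^{2k-2}\rangle_s+C\langle\sqrt W\,|\phi|^{2k-1}\rangle_s.$$

Young's inequality then proves Eq. (16).

It follows that the restriction is rarely felt. After averaging over labels, adding a particle at $\mathbf r$ multiplies the weight by $z(\mathbf r)\langle\cosh\phi(\mathbf r)\rangle_s\le(1+C\varepsilon)a/\varepsilon$. The probabilities $P_n$ of finding $n$ particles in a cell thus satisfy

$$P_{n+1}\le\frac{(1+C\varepsilon)\,a\delta^d}{\varepsilon(n+1)}\,P_n.$$

For the last $c/\varepsilon$ values of $n$ below $n_0$, the factor is at most $(1-c)a/a_1$. Hence

$$P_{n_0-1}+P_{n_0}\le Ca\,e^{-c/\varepsilon}. \tag{18}$$

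### C. The RPA equations

Let $\langle\cdot\rangle$ be the average in $\mu$, and write $Kf(\mathbf r)=\varepsilon\int d\mathbf r'\,\theta(\mathbf r-\mathbf r')z(\mathbf r')f(\mathbf r')$. The operator $K$ has norm $O(a)$ on bounded functions. Below it always acts on the variable $\mathbf r'$.

Singling out one particle in the sum (2) gives the insertion identity [12]. For a bounded functional $F$,

$$\langle\phi(\mathbf r)F[\phi]\rangle=K\Big\{\tfrac12\sum_ss\,\big\langle e^{-s\phi(\mathbf r')}F[\phi+s\varepsilon\theta(\cdot-\mathbf r')]\big\rangle\Big\}+O(ae^{-c/\varepsilon}). \tag{19}$$

The remainder comes from insertions into cells already at capacity and is bounded by Eq. (18). Taking $F=\phi(\mathbf r)^{2k-1}$ improves Eq. (16) to $\langle\phi^{2k}\rangle\le C_ka\varepsilon^k$.

Let $\Gamma(\mathbf r,\mathbf r_1)=\langle\phi(\mathbf r)\phi(\mathbf r_1)\rangle$. With $F=\phi(\mathbf r_1)$, Eq. (19) reads

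$$\Gamma(\cdot,\mathbf r_1)=K\big\{\varepsilon\theta(\mathbf r'-\mathbf r_1)\langle\cosh\phi(\mathbf r')\rangle-\langle\phi(\mathbf r_1)\sinh\phi(\mathbf r')\rangle\big\}+O(ae^{-c/\varepsilon}). \tag{20}$$

In particular,

$$(1+K)\Gamma(\cdot,\mathbf r_1)=\varepsilon K\theta(\cdot-\mathbf r_1)+O(a\varepsilon^2).$$

Now take $F=\phi(\mathbf r_1)\phi(\mathbf r_2)\phi(\mathbf r_3)$ for three arbitrary points, and let $F_i$ omit the $i$th factor. Expanding Eq. (19) and using Eq. (16) gives

$$(1+K)\langle\phi(\cdot)F\rangle=\sum_i\langle F_i\rangle\,\varepsilon K\theta(\cdot-\mathbf r_i)+O(a\varepsilon^3).$$

Since $\langle F_i\rangle=O(\varepsilon)$, the last two equations and Eq. (15) imply

$$\langle\phi(\mathbf r)F\rangle=\sum_i\Gamma(\mathbf r,\mathbf r_i)\langle F_i\rangle+O(a\varepsilon^3). \tag{21}$$

Thus the fourth moments obey Wick's rule up to $O(a\varepsilon^3)$. The sixth moments are themselves $O(a\varepsilon^3)$. All odd moments vanish, because the ensemble is symmetric under exchange of the species. For $Y=s\phi(\mathbf r)$ or $Y=s\phi(\mathbf r)+s'\phi(\mathbf r_1)$, Taylor expansion then gives

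$$\langle e^{-Y}\rangle=e^{\langle Y^2\rangle/2}+O(a\varepsilon^3),$$

$$\langle\phi(\mathbf r_1)\sinh\phi(\mathbf r)\rangle=\Gamma(\mathbf r,\mathbf r_1)\langle\cosh\phi(\mathbf r)\rangle+O(a\varepsilon^3).$$

Up to the error in Eq. (18), inserting one or two particles gives $\rho/z=\langle\cosh\phi\rangle$ and

$$1+h_{ss'}(\mathbf r,\mathbf r_1)=e^{-ss'\varepsilon\theta(\mathbf r-\mathbf r_1)}\,\frac{\langle e^{-s\phi(\mathbf r)-s'\phi(\mathbf r_1)}\rangle}{\langle e^{-s\phi(\mathbf r)}\rangle\langle e^{-s'\phi(\mathbf r_1)}\rangle}.$$

Put $g=\Gamma-\varepsilon\theta$. These relations and Eq. (20) become

$$1+h_{ss'}=e^{ss'g},\qquad\log\frac{\rho(\mathbf r)}{z(\mathbf r)}=\frac{g(\mathbf r,\mathbf r)+\varepsilon}2,\qquad g=-\varepsilon\theta-\varepsilon\,\theta*(\rho g), \tag{22}$$

each up to $O(a\varepsilon^3)$. The last two are the RPA equations.

It remains to compare solutions. For $|v|\le\log(b/a_1)$, let $h_v$ solve Eq. (3) with density $ze^v$. Equation (15) gives

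$$\sup|h_v|\le C\varepsilon,\qquad\sup|h_v-h_{v'}|\le C\varepsilon\sup|v-v'|.$$

For small $\varepsilon$, the map $v\mapsto[h_v(\mathbf r,\mathbf r)+\varepsilon]/2$ is therefore a contraction of this set of functions. Its fixed point is the RPA solution.

For the exact $v=\log(\rho/z)$, Eqs. (15) and (22) show that $g=h_v+O(a\varepsilon^3)$, so $v$ is a fixed point up to $O(a\varepsilon^3)$. This proves Eqs. (10) and (11).

Both $\log\Xi$ and $\log\Xi^{\rm rpa}$ vanish at $z=0$ and satisfy $\lambda\partial_\lambda\log\Xi[\lambda z]=\int\rho[\lambda z]$. For the RPA this holds because $\rho^{\rm rpa}$ makes its grand potential stationary. Integrating Eq. (10) over $\lambda$ gives Eq. (12), which completes the proof.

## V. Lifetime of the fluid

In this section $d\le3$, $\kappa=\kappa_d$, and $z$ is constant in a cube $\Lambda$ made of cells. We use grand-canonical Monte Carlo dynamics in continuous time. Insertions, with a random label, are attempted at rate $z$ per unit volume, and each particle attempts deletion at rate one. Moves are accepted by the Metropolis rule. The initial state is drawn from $\mu$.

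Call a cell *crowded* if it holds more than $n_0$ particles. For every $a\le a_1$, Eq. (18) bounds the probability that a crowded cell appears before time $t$ by $t|\Lambda|e^{-c/\varepsilon}$. At small $\varepsilon$ the fluid is thus long-lived throughout the range of Result 2.

For small $a$ the lifetime can be found sharply. Put

$$L=\log\frac1{\varepsilon z},\qquad B=\frac{L^2}{2\kappa\varepsilon}.$$

Let $\mathcal N$ be the number of particles in crowded cells. The barrier will be found at $\mathcal N\approx L/(\kappa\varepsilon)$. We define the collapse time $\tau$ as the first time at which $\mathcal N\ge2L/(\kappa\varepsilon)$.

**Result 3.** *Let $L\to\infty$ with $\varepsilon\le\varepsilon_0$, $|\Lambda|\ge L^2$ and $\varepsilon\log|\Lambda|=o(L)$. Then, for every $\eta>0$,*

$${\rm Prob}\left(e^{(1-\eta)B}<\tau<e^{(1+\eta)B}\right)\to1. \tag{23}$$

*For large $L$, at every time up to $e^{(1-\eta)B}$, the distribution of the system is within $e^{-cL/\varepsilon}$ of $\mu$ in total variation.*

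In particular, at fixed activity in three dimensions, $\log\tau\sim(3/2\varepsilon)\log^2(1/\varepsilon)$ as $\varepsilon\to0$.

### A. Lower bound

Let $\mathcal Z(E)$ be the unnormalized Gibbs weight of a set $E$ of configurations. If $\mathcal N=n$, the crowded cells have total volume at most $\varepsilon n/b$. The weight has the following factors.

- The crowded cells can be chosen in at most $(1+|\Lambda|\delta^{-d})^{C\varepsilon n}=e^{n\,o(L)}$ ways.
- Their particles have phase volume at most $(z\varepsilon n/b)^n/n!\le(ea/b)^n$.
- The mutual energy of these particles is bounded by Eq. (5), and their interaction with the rest is at most $Cn$ in magnitude.
- The rest is an allowed configuration and contributes at most $\Xi$.

Hence, for some $L'=L-o(L)$ with $L'\le L$,

$$\mathcal Z(\mathcal N=n)\le\Xi\,\exp\left(-L'n+\tfrac12\kappa\varepsilon n^2\right). \tag{24}$$

Put $n_*=L'/(\kappa\varepsilon)$, and kill the process when $\mathcal N$ first exceeds $n_*$. By detailed balance, the distribution of the surviving process stays below $\mathcal Z/\Xi$ at all times.

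Killing requires an insertion from a state with $n_*-n_0-1<\mathcal N\le n_*$. By Eq. (24), its probability before time $t$ is at most

$$t\,z|\Lambda|\,(n_0+1)\exp\left(-\frac{L'^2}{2\kappa\varepsilon}+\frac C\varepsilon\right)\le t\,e^{-(1-o(1))B}.$$

This is the lower bound in Eq. (23). Moreover,

$$\mathcal Z(0<\mathcal N\le n_*)/\Xi\le\sum_{n>n_0}e^{-L'n/2}\le e^{-cL/\varepsilon}.$$

The probability of any event at time $t$ exceeds its probability in $\mu$ by at most the sum of these two bounds. This proves the statement on total variation.

### B. Upper bound

Start from any configuration with $\mathcal N<2L/(\kappa\varepsilon)$. It has $O(L)$ crowded cells. Since $|\Lambda|\ge L^2$, some cube $Q'\subset\Lambda$ of side $12$ contains none of them. Let $Q$ be the concentric cube of side $10$. We prescribe a route to collapse inside $Q$.

First, during one unit of time, let no insertion be attempted in $Q'$, and let all $O(1/\varepsilon)$ particles in $Q$ be deleted. The potential in $Q$ stays bounded, so each particle is deleted at rate at least $c$. This event has probability at least $e^{-C/\varepsilon}$.

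Next, place the optimal cluster of Sec. III at the center of $Q$, with a small ball about each site. Fill the balls one particle at a time, so that after $j$ insertions ball $i$ holds $jm_i+O(1)$ particles. Always filling the ball with the largest deficit achieves this. By Eq. (8), the potential in ball $i$ then satisfies $s_i\phi=-\kappa\varepsilon j+O(\varepsilon)$.

The next prescribed insertion therefore occurs at rate at least $cz$. The competing events are other insertion attempts in $Q'$ and deletions from the cluster. Their total rate is at most $Cz+Cje^{-\kappa\varepsilon j}$.

We continue up to $n=\lceil3L/(\kappa\varepsilon)\rceil$, so that $j/z\le CLe^L$ throughout. The prescribed insertion comes first, and within time $1/z$, with probability at least

$$\frac cL\,\exp\left[-\max(L-\kappa\varepsilon j,0)\right].$$

The whole route thus has probability at least

$$\exp\left[-B-C(L/\varepsilon)\log L\right]=e^{-(1+o(1))B}.$$

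It takes a time at most $1+n/z\le CLe^L=e^{o(B)}$. The balls meet a bounded number of cells, so at the end $\mathcal N\ge n-Cn_0\ge2L/(\kappa\varepsilon)$.

The estimate is uniform in the starting configuration. Repeating it over successive time intervals gives the upper bound in Eq. (23).

## VI. Conclusion

The accuracy of the RPA for the symmetric mixture has a definite cause. In the metastable fluid the potential has no odd moments and is Gaussian up to order $\varepsilon^3$. This yields the RPA equations and makes the leading errors in $h_{11}$ and $h_{12}$ equal, at all densities below the RPA singularity. The RPA cannot signal collapse below that singularity, because collapse there is an activated process whose rate per unit volume is smaller than every power of $\varepsilon$. For small $\varepsilon z$, the barrier is fixed by the energy of the seven-stack ground state.

We have not evaluated the constants in Result 2, so it does not certify a numerical accuracy at $\varepsilon$ of order one. Result 3 concerns insertion and deletion moves, and we have not proved it for canonical dynamics. It shows that growing a bipyramid is an optimal route to leading order, without showing that it is the only one.
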